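# A Short Proof of Good-for-MDP State Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

Weinhuber, De Giacomo, Li, Schewe and Tang reduce a good-for-MDP automaton by encoding its choices in the alphabet, applying good-for-games minimisation, and resolving the remaining choices at random. Their main theorem says that optimal planning with the reduced automaton solves the original planning problem. We prove this theorem, for the same construction and for arbitrary strategies, from one elementary estimate: a random run needs at most $n$ attempts in expectation to join a given safe run, where $n$ is the number of states. The only result we import is the shape of the minimisation algorithm's output. The proof also closes a gap. The original argument uses a general claim about 0/1 probabilistic automata, which fails on a three-state example.

## 1 Introduction

Temporal goals for Markov decision processes (MDPs) are classically handled by translating the goal into a deterministic automaton and solving a product MDP (Baier and Katoen 2008). Good-for-MDP (GFM) automata avoid full determinisation by letting the agent choose the automaton's transitions (Sickert et al. 2016; Hahn et al. 2020). In both approaches, a smaller automaton gives a smaller product.

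Weinhuber et al. (2025), cited below as [W], shrink GFM automata using the minimisation algorithm of Abu Radi and Kupferman (2022). Their main result, [W, Theorem 4], states that this preserves optimal planning. Its proof identifies two product MDPs and imports a 0/1 law and a Markov chain theorem from Li et al. (2025). It then lifts these results to MDPs and extracts a strategy through end-components.

In this paper, we replace that route by one lemma and one chain of inequalities. The lemma says that, whatever the agent does, the random run almost surely gives the correct verdict on the word produced. The difficulty is that the agent sees the random run and can adapt the word to it. We handle this by fixing in advance the time and state at which a witnessing run becomes safe. There are only countably many such choices, and each determines the rest of that run without looking ahead.

The proof needs no end-components, no theory of Markov chains, no good-for-games strategy and no bound on the agent's memory. The intuition that a random run eventually joins a safe one is due to earlier work (Li et al. 2025; Henzinger, Prakash and Thejaswini 2025), discussed in Appendix A. The complete proofs are in Appendices C and D.

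## 2 Preliminaries

**Markov Decision Processes.** An MDP $\mathcal M=(S,\mathrm{Act},\Sigma,\mathsf P,s_0,L)$ has finite sets of states, actions and letters, transition probabilities $\mathsf P(s,a,s')$, an initial state $s_0$, and a labelling $L:S\times\mathrm{Act}\to\Sigma$. A path $\xi=s_0a_0s_1a_1\cdots$ has the *trace* $L(\xi)=L(s_0,a_0)L(s_1,a_1)\cdots$. A *strategy* $\mu$ maps each finite path to a distribution over the actions available at its last state. It induces a probability measure $\mathbb P_\mu$ on infinite paths.

**Automata.** An automaton $(Q,q_0,\delta,\alpha)$ has a finite state set $Q$, an initial state $q_0$, nonempty successor sets $\delta(q,\sigma)\subseteq Q$, and a set $\alpha$ of *marked* transitions. We write $\delta(q_0,u)$ for the set of states reachable on a finite word $u$.

A run is Büchi accepting if it takes marked transitions infinitely often, and co-Büchi accepting otherwise. A part of a run is *safe* if it takes no marked transition. The language $\mathcal L(\cdot)$ consists of the words with an accepting run. Two states are *equivalent* if the same words are accepted from both. DBA and DCA stand for deterministic Büchi and deterministic co-Büchi automaton.

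## 3 Stochastic Planning Problem

**Overview.** For an MDP $\mathcal M$ and a Büchi automaton $\mathcal A$, we seek a strategy that attains
$$\mathsf{Psem}(\mathcal M,\mathcal A)=\sup_\mu\ \mathbb P_\mu\big(L(\xi)\in\mathcal L(\mathcal A)\big).$$

**Product of MDPs and Büchi automata.** Order each successor set of $\mathcal A$, and let $k$ be the size of the largest one. In state $(s,r)$ of the product $\mathcal M\times\mathcal A$, the agent picks an action $a$ and the index $i$ of an $L(s,a)$-successor of $r$. The MDP moves according to $\mathsf P(s,a,\cdot)$, and $\mathcal A$ moves to that successor.

**Conditions for GFMness.** Let $\mathsf{Psyn}(\mathcal M,\mathcal A)$ be the supremum, over strategies on this product, of the probability that the resulting run of $\mathcal A$ is accepting. The automaton is *GFM* if $\mathsf{Psyn}(\mathcal M,\mathcal A)=\mathsf{Psem}(\mathcal M,\mathcal A)$ for every $\mathcal M$.

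## 4 Probabilistic $\omega$-Automata

A probabilistic automaton (PA) $\mathcal P$ is a Büchi automaton with a probability distribution on each successor set (Baier, Größer and Bertrand 2012). It is a *0/1-PA* if, on each fixed word, its random run accepts with probability $0$ or $1$. Its language then consists of the words accepted with probability $1$.

**Product of MDPs and PAs.** In state $(s,q)$ of $\mathcal M\otimes\mathcal P$, the agent picks an action $a$. The next state of $\mathcal M$ and an $L(s,a)$-successor of $q$ are then drawn independently. Let $\mathsf{Acc}$ be the event that the resulting run of $\mathcal P$ takes marked transitions infinitely often, and put
$$\mathsf{Psyn}(\mathcal M,\mathcal P)=\sup_\mu\ \mathbb P_\mu(\mathsf{Acc}).$$
Here $\mu$ ranges over strategies on the product, so it may depend on the states of $\mathcal P$. A strategy is *optimal* if it attains this supremum.

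## 5 Good-for-MDP State Reduction

Fix an MDP $\mathcal M$ and a GFM automaton $\mathcal A$. We recall the four steps of [W], noting what the proof needs from each. The automata called $\mathcal A$, $\mathcal C$ and $\mathcal P$ here are called $\mathcal A_{\rm GFM}$, $\mathcal A_{\text{GFG-Min}}$ and $\mathcal A_{\rm PA}$ there.

### Step 1: GFM to DBA

Let $\Gamma=\Sigma\times\{1,\dots,k\}$. The MDP $\mathcal M'$ has the states of $\mathcal M$ and actions $(a,i)$ with $1\le i\le k$. In state $s$, the action $(a,i)$ moves as $a$ does and has the label $(L(s,a),i)$.

On the letter $(\sigma,i)$, the DBA takes the $i$-th $\sigma$-transition of $\mathcal A$ and keeps its marking. If there is no such transition, it enters a rejecting sink. Its language is therefore
$$K=\{(\sigma_0,i_0)(\sigma_1,i_1)\cdots \mid i_0i_1\cdots\text{ selects an accepting run of }\mathcal A\text{ on }\sigma_0\sigma_1\cdots\}.$$

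### Step 2: DBA to DCA

Read with the co-Büchi condition, the same deterministic automaton recognises $\Gamma^\omega\setminus K$.

### Step 3: GFG-Minimisation

Let $\mathcal C=(Q,q_0,\delta,\alpha)$ be the co-Büchi automaton that good-for-games (GFG) minimisation returns on this DCA. We use the following description of it.

**Fact** (Abu Radi and Kupferman 2022, Section 3; see also 2020, Section 3). *The algorithm runs in polynomial time and preserves the language. Its output has these properties.*

- *(a) States reachable on the same finite word are equivalent.*
- *(b) A state has at most one unmarked transition on each letter. If it has one, it has no marked transition on that letter.*
- *(c) If $(q,\gamma,p)\in\alpha$ and $p'$ is equivalent to $p$, then $(q,\gamma,p')\in\alpha$.*

In their terminology, (a) is semantic determinism, and (b) is safe determinism together with $\alpha$-homogeneity. Property (c) is how their safe-centralisation step defines the marked transitions. Their final quotient step retains it, since that step only merges states and preserves their languages.

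Thus $\mathcal L(\mathcal C)=\Gamma^\omega\setminus K$, and $\mathcal C$ obeys two rules.

- **(R1)** If $(q,\gamma,q')$ is an unmarked transition, then $\delta(q,\gamma)=\{q'\}$.
- **(R2)** If $q\in\delta(q_0,u)$ and $(q,\gamma,q')$ is marked, then $\delta(q,\gamma)=\delta(q_0,u\gamma)$.

Rule (R1) restates (b). For (R2), every state in $\delta(q_0,u\gamma)$ is equivalent to $q'$ by (a), so it lies in $\delta(q,\gamma)$ by (c). The reverse inclusion is immediate. Informally, an unmarked step is forced, while a marked step can jump onto any run over the same input.

### Step 4: GFG-Min to 0/1-PA

The PA $\mathcal P$ is $\mathcal C$ read with the Büchi condition, with the uniform distribution on each successor set.

If a word lies in $K$, then $\mathcal C$ rejects it, so *every* run on it is Büchi accepting. The following lemma gives the converse, up to a null set.

**Lemma 1.** *Let $\mathcal N$ be any MDP over $\Gamma$, let $\mu$ be any strategy on $\mathcal N\otimes\mathcal P$, and let $w$ be the trace produced. Then*
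$$\mathbb P_\mu(\mathsf{Acc}\text{ and }w\notin K)=0.$$

Intuitively, a word outside $K$ has a run that is eventually safe. By (R2), each marked step of the random run has a chance of at least $1/|Q|$ of landing on the safe part of that run. By (R1), it then never leaves. Appendix C makes this precise.

Taking a one-state MDP and a strategy that spells out a fixed word shows that $\mathcal P$ is a 0/1-PA with language $K$. So [W, Lemma 2] is a special case.

It remains to say how a strategy $\mu$ on $\mathcal M'\otimes\mathcal P$ yields one on $\mathcal M$. Deleting the indices and automaton states from a product path leaves a path $\xi$ of $\mathcal M$. Write $[x]$ for the event that $\xi$ begins with $x$. The *projection* of $\mu$ is the strategy
$$\mu'(h)(a)=\frac{\mathbb P_\mu[ha]}{\mathbb P_\mu[h]},$$
where $h$ is a finite path of $\mathcal M$. If $\mathbb P_\mu[h]=0$, we choose $\mu'(h)$ arbitrarily. We can now state the main result, which is proved in Appendix D.

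**Theorem 1** ([W, Theorem 4]). *We have $\mathsf{Psyn}(\mathcal M',\mathcal P)=\mathsf{Psem}(\mathcal M,\mathcal A)$. If $\mu$ is any optimal strategy on $\mathcal M'\otimes\mathcal P$, then its projection $\mu'$ attains $\mathsf{Psem}(\mathcal M,\mathcal A)$ on $\mathcal M$.*

**Summary.** The agent need not compute the quotients that define $\mu'$. Running $\mu$ while simulating $\mathcal P$ internally produces the same distribution on paths of $\mathcal M$. For a memoryless $\mu$, the agent stores only a state $q\in Q$ and repeats the following in its current MDP state $s$:

1. Draw $(a,i)$ from $\mu(s,q)$.
2. Replace $q$ by a uniformly random element of $\delta(q,(L(s,a),i))$.
3. Play $a$.

This gives an optimal controller with $|Q|$ memory states, as in [W].

## 6 Conclusion

Besides language preservation, the reduction relies on just two features of the minimised automaton: unmarked steps are forced, and marked steps can reach every run. Minimality matters only for size. Any other procedure that returns a co-Büchi automaton for $\Gamma^\omega\setminus K$ satisfying (R1) and (R2) can therefore replace Step 3, with the same proof.

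## References

Abu Radi, B.; and Kupferman, O. 2020. Canonicity in GFG and Transition-Based Automata. In *GandALF*. arXiv:2009.10885.

Abu Radi, B.; and Kupferman, O. 2022. Minimization and Canonization of GFG Transition-Based Automata. *Logical Methods in Computer Science* 18(3):16. arXiv:2106.06745.

Baier, C.; Größer, M.; and Bertrand, N. 2012. Probabilistic $\omega$-Automata. *Journal of the ACM* 59(1).

Baier, C.; and Katoen, J.-P. 2008. *Principles of Model Checking*. MIT Press.

Casares, A.; Löding, C.; and Walukiewicz, I. 2026. Layered Automata: A Canonical Model for Automata over Infinite Words. arXiv:2601.15940.

Hahn, E. M.; Perez, M.; Schewe, S.; Somenzi, F.; Trivedi, A.; and Wojtczak, D. 2020. Good-for-MDPs Automata for Probabilistic Analysis and Reinforcement Learning. In *TACAS*.

Henzinger, T. A.; Prakash, K.; and Thejaswini, K. S. 2025. Resolving Nondeterminism with Randomness. arXiv:2502.12872.

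Kuperberg, D.; and Skrzypczak, M. 2015. On Determinisation of Good-for-Games Automata. In *ICALP*.

Li, Y.; Paul, S.; Schewe, S.; and Tang, Q. 2025. Accelerating Markov Chain Model Checking: Good-for-Games Meets Unambiguous Automata. In *CAV*.

Sickert, S.; Esparza, J.; Jaax, S.; and Křetínský, J. 2016. Limit-Deterministic Büchi Automata for Linear Temporal Logic. In *CAV*.

[W] Weinhuber, C.; De Giacomo, G.; Li, Y.; Schewe, S.; and Tang, Q. 2025. Good-for-MDP State Reduction for Stochastic LTL Planning. arXiv:2511.09073.

## Appendix A: Related Work

The construction and Theorem 1 are due to [W]. Li et al. (2025) proved the 0/1 law for the randomised minimal automaton and applied it to Markov chains. Their argument, as sketched in [W], already uses the repeated chance of entering a safe component. Casares, Löding and Walukiewicz (2026, Proposition 3.20) prove a 0/1 law for the larger class of consistent layered automata. Both laws concern fixed words. Appendix B shows that such a law alone does not justify the product $\otimes$.

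The closest work is that of Henzinger, Prakash and Thejaswini (2025), who distinguish fixed words from adaptively chosen ones. In their terminology, Lemma 1 expresses that $\mathcal C$ is *memoryless adversarially resolvable*. They show that every stochastically resolvable co-Büchi automaton can be converted into an automaton with this property and the same number of states. On an example inspired by Kuperberg and Skrzypczak (2015), they explain that the random run eventually coincides with a longest unbroken path.

We therefore claim no novelty for the phenomenon behind Lemma 1. Our contribution is the short, direct proof of the theorem of [W]. A countable union over starting points removes the need to track longest paths or to construct a resolver. A sum over disjoint events then treats all strategies at once.

## Appendix B: A 0/1-PA That Is Not Good for MDPs

This appendix is not needed for the proof. It explains why we avoid [W, Theorem 2], which asserts that $\mathsf{Psyn}(\mathcal N,\mathcal B)=\mathsf{Psem}(\mathcal N,\mathcal D)$ for every MDP $\mathcal N$ whenever a 0/1-PA $\mathcal B$ and a DBA $\mathcal D$ have the same language. That assertion is false. Our example adapts Figure 1(a) of Henzinger, Prakash and Thejaswini (2025).

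Let $\mathcal B$ have the alphabet $\{a,b\}$, the states $x_a,x_b,\bot$, and the initial state $x_a$. For $c\in\{a,b\}$, reading $c$ in $x_c$ leads to $x_a$ or $x_b$, each by a marked transition of probability $1/2$. All other transitions are unmarked and lead to the sink $\bot$.

On a fixed word, the run avoids $\bot$ for $j+1$ steps with probability at most $2^{-j}$. So $\mathcal B$ is a 0/1-PA for the empty language, and the semantic value is $0$ in every MDP.

Now let $\mathcal N$ have one state and two actions, labelled $a$ and $b$. The strategy that plays $c$ whenever $\mathcal B$ is in $x_c$ takes only marked transitions. Hence $\mathsf{Psyn}(\mathcal N,\mathcal B)=1$.

The argument in [W] treats an optimal strategy on the product as a strategy on the MDP alone, which overlooks this dependence on the automaton state. The example satisfies (R1) but violates (R2), because $\bot$ is reachable on $aa$ and is not an $a$-successor of $x_a$.

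## Appendix C: Proof of Lemma 1

*Proof.* Let $n=|Q|$, write $w=\gamma_0\gamma_1\cdots$, and let $q_0q_1\cdots$ be the random run.

Fix a time $t\ge0$ and a state $p\in Q$. We define a sequence $p_t,p_{t+1},\dots$, called the *shadow*. It starts with $p_t=p$ if $p\in\delta(q_0,\gamma_0\cdots\gamma_{t-1})$, and is empty otherwise. It then follows unmarked transitions on $\gamma_t,\gamma_{t+1},\dots$ for as long as they exist. By (R1), this defines it uniquely. Whenever $p_j$ exists, it lies in $\delta(q_0,\gamma_0\cdots\gamma_{j-1})$.

Let $E_{t,p}$ be the event that the shadow is infinite. If $w\notin K$, then $\mathcal C$ has a run on $w$ that is eventually safe, so some $E_{t,p}$ occurs. There are countably many pairs $(t,p)$, so it suffices to show that $\mathbb P_\mu(\mathsf{Acc}\cap E_{t,p})=0$ for the fixed pair.

For $j\ge t$, define the events *try* and *hit*:
$$T_j=\{p_{j+1}\text{ exists and }q_j\text{ has a marked }\gamma_j\text{-transition}\},$$
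$$H_j=T_j\cap\{q_{j+1}=p_{j+1}\}.$$

*A try is a hit with probability at least $1/n$.* Condition on the product path up to and including the action at time $j$. This determines whether $T_j$ occurs and, if it does, the state $p_{j+1}$. The state $q_{j+1}$ is then uniform on $\delta(q_j,\gamma_j)$. On $T_j$, this set contains $p_{j+1}$ by (R2). Hence $\mathbb P_\mu(H_j)\ge\mathbb P_\mu(T_j)/n$.

*There is at most one hit.* Once the run meets the shadow, (R1) forces it to follow the shadow, with no marked transition available, for as long as the shadow continues. So no try occurs after a hit, and the events $H_j$ are pairwise disjoint.

Together, these give
$$\sum_{j\ge t}\mathbb P_\mu(T_j)\ \le\ n\sum_{j\ge t}\mathbb P_\mu(H_j)\ \le\ n.$$
The number of tries has finite expectation, so it is finite almost surely. On $\mathsf{Acc}\cap E_{t,p}$ it is infinite, so that event has probability $0$. $\square$

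## Appendix D: Proof of Theorem 1

*Proof.* Write $w$ for the trace of a path of $\mathcal M'\otimes\mathcal P$, and $\xi$ for its underlying path in $\mathcal M$.

*From $\mathcal M\times\mathcal A$ to $\mathcal M'\otimes\mathcal P$.* Any strategy on $\mathcal M\times\mathcal A$ can be played on $\mathcal M'\otimes\mathcal P$: ignore the state of $\mathcal P$, and compute the state of $\mathcal A$ from the letters and indices so far. The selected run of $\mathcal A$ has the same distribution in both products. Whenever it is accepting, we have $w\in K$, so $\mathsf{Acc}$ occurs. Since $\mathcal A$ is GFM,
$$\mathsf{Psem}(\mathcal M,\mathcal A)=\mathsf{Psyn}(\mathcal M,\mathcal A)\le\mathsf{Psyn}(\mathcal M',\mathcal P).\tag{1}$$

*From $\mathcal M'\otimes\mathcal P$ to $\mathcal M$.* Let $\mu$ be any strategy on $\mathcal M'\otimes\mathcal P$, with projection $\mu'$. The transition probabilities of the MDP component depend on neither the index nor the automaton state. So for every finite path $h$ of $\mathcal M$ ending in $s$,
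$$\mathbb P_\mu[has']=\mathbb P_\mu[h]\cdot\mu'(h)(a)\cdot\mathsf P(s,a,s').$$
This is the recursion that defines $\mathbb P_{\mu'}$, so $\xi$ has distribution $\mathbb P_{\mu'}$. By Lemma 1, $\mathsf{Acc}$ almost surely implies $w\in K$. By the definition of $K$, this in turn implies $L(\xi)\in\mathcal L(\mathcal A)$. Therefore
$$\mathbb P_\mu(\mathsf{Acc})\le\mathbb P_\mu(w\in K)\le\mathbb P_{\mu'}\big(L(\xi)\in\mathcal L(\mathcal A)\big)\le\mathsf{Psem}(\mathcal M,\mathcal A).\tag{2}$$

Taking the supremum over $\mu$ in (2) and comparing with (1) gives $\mathsf{Psyn}(\mathcal M',\mathcal P)=\mathsf{Psem}(\mathcal M,\mathcal A)$. If $\mu$ is optimal, the two ends of (2) coincide, so $\mu'$ attains $\mathsf{Psem}(\mathcal M,\mathcal A)$. $\square$
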